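\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wind}{\mathrm{Wind}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Universal Winding Number Distribution and Two-Parameter Scaling for Disordered Wires in the Class AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}
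\maketitle

\begin{abstract}
We determine the distribution of the winding number of a disordered chiral ring with $N$ channels and $L$ cells, when $L$ is comparable to the localisation length, which is of order $N$. Each hopping matrix is the sum of a staggered scalar hopping, Ginibre disorder of fixed strength, and an arbitrary position-dependent matrix whose norm is below a constant independent of $N$. As $N\to\infty$, the winding number is close in total variation to an explicit sum of independent Bernoulli variables. This law depends on the model only through two numbers, both read off from the Lyapunov spectrum. This proves, for the winding number, the two-parameter scaling predicted by Altland, Bagrets and Kamenev, in their model and in an open set of models without unitary invariance. The proof starts from an exact formula, valid for all $N$ and $L$, in terms of closed paths on a Grassmannian.
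\end{abstract}

\section{Introduction}

The standard description of a disordered topological phase is the two-parameter scaling picture, proposed by Khmelnitskii and Pruisken for the quantum Hall effect \cite{Kh,Pr}. A finite sample has a random topological index. As the sample grows, the conductance and the average index flow together, and the average index approaches an integer unless it starts from a half-integer.

For wires in the chiral class AIII, the index is the winding number of the determinant of the off-diagonal block of the Hamiltonian. Brouwer, Mudry, Simons and Altland found a sequence of delocalisation transitions in such wires \cite{BMSA}. Altland, Bagrets and Kamenev \cite{ABK} placed these in a two-parameter flow by means of a supersymmetric $\sigma$-model, for $N\gg1$ channels with staggered hopping and Gaussian disorder. Their derivation is not rigorous. Graf and Shapiro proved that the index of the infinite wire counts the Lyapunov exponents of one sign \cite{GS}, and Shapiro computed these exponents for centred Ginibre hopping \cite{Sh}.

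The distribution of the index has been studied in the additive 2-matrix model. For Gaussian matrices it is asymptotically normal in the classes AIII \cite{BHWGG,HKGG} and CII \cite{THGGK}. Yahiaoui and Kieburg \cite{YK} computed its mean for a non-Gaussian family and singled out the universality of the whole distribution as a central open question. They motivate the model by disorder that is periodic over a long window. The 2-matrix model has no spatial structure inside that window, and so cannot show localisation or a scaling flow.

Here we keep the spatial structure. We take a ring of $L$ cells with $L\asymp N$, where the crossover from metal to insulator takes place, and prove that the winding number has a universal law $\W(\chi,t)$. The parameter $\chi$ is the bare topological number and $t$ is the length in units of the localisation length. The law is Gaussian as $t\to0$ and concentrates on the integer nearest to $\chi$ as $t\to\infty$. The theorem covers the model of \cite{ABK} at any fixed disorder strength for which zero lies in the bulk of the Lyapunov spectrum. It is stable under arbitrary deterministic changes of the hopping matrices below a fixed norm. We do not treat larger changes, nor the conductance.

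For centred Ginibre hopping the transfer matrix is isotropic, its eigenvalue moduli are independent, and the limit law can be deduced from \cite{ARRS}; see \cite{LW} for the related critical eigenvalue statistics. Akemann, Burda and Kieburg \cite{ABuK} conjectured local universality for the singular values of about $N$ multiplied $N\times N$ matrices. Ahn proved this for the largest singular values of invariant ensembles \cite{Ahn}, and global universality is in \cite{HJ}. For spectral statistics of Gaussian non-Hermitian band matrices see \cite{Han,SS}. To our knowledge, the law of the winding number has not been derived rigorously for a wire with non-zero mean hopping.

Our transfer matrix has in general no invariance, and the relevant eigenvalues lie in the bulk of its spectrum. We count its invariant subspaces with a Kac--Rice formula. This replaces the bulk problem by two problems about \emph{largest} eigenvalues, and a lower bound on each probability is all that is needed. Counting fixed points on a Grassmannian is an idea of Dedieu and Shub \cite{DS}, see also \cite{ACSS}. We also use path coupling \cite{BD} and the relation between eigenvalues and triangular decompositions of isotropic matrices \cite{Ko,KK}.

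Section~\ref{sec:main} introduces the model and states the results. Theorem~\ref{th:exact} is the exact formula, proved in Section~\ref{sec:exact}. Theorem~\ref{th:main} is the universality theorem, proved in Section~\ref{sec:asymp}. We conclude in Section~\ref{sec:concl}. The appendix collects facts on Gaussian and isotropic matrices.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Winding number of a disordered ring}

Let $A_x,B_x$, $1\le x\le L$, be complex $N\times N$ matrices and let $\varrho>0$. For $p$ on the unit circle, the chiral Hamiltonian on the ring is
\[
\begin{pmatrix}0&K(p)\\K(p)^\dagger&0\end{pmatrix},\qquad (K(p)\psi)_x=A_x\psi_x-\varrho B_x\psi_{x-1},\qquad \psi_0=p\,\psi_L .
\]
We write $\Wind$ for the winding number of $\det K(p)$ around the origin. With the transfer matrices $T_x=\varrho A_x^{-1}B_x$ and $T=T_L\cdots T_1$ we have $\det K(p)=\det(I-pT)\prod_x\det A_x$. Hence $\Wind$ is the number of eigenvalues of $T$ outside the unit circle.

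\subsection{The model and its two parameters}

We take
\begin{equation}
A_x=\bar A_x+G_x,\qquad B_x=\bar B_x+G'_x ,
\end{equation}
where $\bar A_x,\bar B_x$ are deterministic and $G_x,G'_x$ are independent Ginibre matrices, with complex Gaussian entries of variance $1/N$. Unequal disorder strengths on the two bonds can be absorbed into $\varrho$.

\begin{assumption}\label{ass}
For constants $\Lambda\ge1$ and $c_0>0$, both $\varrho$ and $L/N$ lie in $[\Lambda^{-1},\Lambda]$, and there are $a,b\in\C$ with $|a|,|b|\le\Lambda$ such that
\[
\|\bar A_x-aI\|\le c_0,\qquad\|\bar B_x-bI\|\le c_0\qquad\text{for all }x .
\]
\end{assumption}

We call the case $\bar A_x=aI$, $\bar B_x=bI$ the \emph{scalar model}. For $\varrho=1$ it is the model of \cite[Sec.~IV.A]{ABK}.

Denote singular values by $s_1\ge s_2\ge\cdots$. The Lyapunov exponents per turn are
\[
\Gamma_j=\lim_{q\to\infty}q^{-1}\,\E\log s_j\big(T^{(q)}\cdots T^{(1)}\big)^2 ,
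\]
where the $T^{(i)}$ are independent copies of $T$. Let $k_0$ be the number of positive exponents and set
\begin{equation}\label{param}
t=\Gamma_{k_0}-\Gamma_{k_0+1},\qquad \chi=k_0-\frac12+\frac{\Gamma_{k_0}}{t}.
\end{equation}
If $\bar A_x,\bar B_x$ do not depend on $x$, then $\Gamma_j$ is proportional to $L$. In that case $\chi$ does not depend on $L$, and $t=L/\xi$ for a length $\xi$ that does not depend on $L$.

Let $\Phi$ be the standard normal distribution function. The limit law is that of
\begin{equation}\label{law}
\W(\chi,t)=\sum_{q\ge1}X_q-\sum_{q\le0}(1-X_q),\qquad \Pb(X_q=1)=\Phi\big(\sqrt t\,(\chi+\tfrac12-q)\big),
\end{equation}
where the $X_q\in\{0,1\}$, $q\in\mathbb Z$, are independent. Note that $\W(\chi+1,t)$ has the law of $\W(\chi,t)+1$.

\subsection{The chain of subspaces}

Fix $0<k<N$ and put $n=N-k$. A $k$-dimensional subspace $V_0\subset\C^N$ generates the Markov chain
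\[
E_x=B_xV_{x-1},\qquad V_x=A_x^{-1}E_x=T_xV_{x-1}.
\]
With respect to these subspaces and their orthogonal complements, $A_x$ and $B_x$ are block upper triangular. Their diagonal blocks are
\[
B_x^{11}:V_{x-1}\to E_x,\quad B_x^{22}:V_{x-1}^\perp\to E_x^\perp,\quad A_x^{11}:V_x\to E_x,\quad A_x^{22}:V_x^\perp\to E_x^\perp .
\]
The diagonal blocks of $T_x$ are $T_x^{11}=\varrho(A_x^{11})^{-1}B_x^{11}$ and $Y_x=\varrho(A_x^{22})^{-1}B_x^{22}$.

Let $p_x(V,V')$ be the density of $T_xV$ with respect to the invariant volume $\dd V'$ on the Grassmannian. We define a measure $\mu_k$ as follows. A closed path $V_1,\dots,V_L=V_0$ has weight $\prod_xp_x(V_{x-1},V_x)\,\dd V_x$. Given the path, the pairs $(A_x,B_x)$ are drawn independently from their laws conditioned on $T_xV_{x-1}=V_x$, see \eqref{step} below. On a closed path, let $u_1,\dots,u_n$ be the eigenvalues of $Y=Y_L\cdots Y_1$ and $v_1,\dots,v_k$ those of $(T_L^{11}\cdots T_1^{11})^{-1}$, and put
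\begin{equation}\label{Jdef}
\J=\prod_{i,j}|1-u_iv_j|^2\ \mathbf 1\big\{\text{all }|u_i|<1,\ \text{all }|v_j|<1\big\}.
\end{equation}

\subsection{Main results}

The first result does not need Assumption~\ref{ass}.

\begin{theorem}\label{th:exact}
For all $N$, $L$, $\varrho$, $\bar A_x$, $\bar B_x$ and $0<k<N$,
\[
\Pb(\Wind=k)=\int\J\,\dd\mu_k .
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{th:main}
For every $\Lambda\ge1$ and $\varepsilon>0$ there are $c_0,c,C>0$ such that the following holds under Assumption~\ref{ass}.
\begin{enumerate}
\item[(i)] For $N$ large and $\varepsilon N\le j\le(1-\varepsilon)N$,
\[
c\le\Gamma_j-\Gamma_{j+1}\le C,\qquad|\Gamma_{j-1}-2\Gamma_j+\Gamma_{j+1}|\le N^{-1/3}.
\]
\item[(ii)] If $\varepsilon N\le k_0\le(1-\varepsilon)N$, then, with $(\chi,t)$ as in \eqref{param},
\[
\sum_{k\in\mathbb Z}\big|\Pb(\Wind=k)-\Pb(\W(\chi,t)=k)\big|\longrightarrow0\qquad(N\to\infty),
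\]
uniformly over all admissible $L,\varrho,\bar A_x,\bar B_x$.
\end{enumerate}
\end{theorem}

Multiplying $\varrho$ by a constant shifts all the exponents by the same amount, so $\varrho$ tunes $k_0$ through the spectrum. The matrices $\bar A_x,\bar B_x$ may themselves be frozen disorder of any distribution, in which case the theorem applies conditionally on them.

\begin{remark}
The mean of \eqref{law} equals the mean of the integer nearest to $\chi+Z/\sqrt t$, with $Z$ standard normal. The Fourier series of the sawtooth function gives the scaling flow
\[
\E\,\W(\chi,t)=\chi+\sum_{q\ge1}\frac{(-1)^q}{\pi q}\sin(2\pi q\chi)\,e^{-2\pi^2q^2/t}.
\]
As $t\to0$, the variance is asymptotic to $(\pi t)^{-1/2}$ and the standardised law is Gaussian. As $t\to\infty$, the law concentrates on the integer nearest to $\chi$. If $\chi$ is a half-integer, the mean does not flow and the two neighbouring integers become equally likely. This is the flow of the index predicted in \cite[Eq.~(1)]{ABK}.
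\end{remark}

\begin{example}
For $\bar A_x=\bar B_x=0$ one has $\Gamma_j=L[\psi(N-j+1)-\psi(j)+2\log\varrho]$ with $\psi$ the digamma function \cite{Fo}. Then $\chi=N\varrho^2/(1+\varrho^2)+o(1)$, in agreement with the mean winding number of the Ginibre 2-matrix model $K_1+\varrho pK_2$ \cite{YK}, and $t\sim L(1+\varrho^2)^2/(N\varrho^2)$.

In the scalar model with $a=b$ and $\varrho=1$, the matrices $T$ and $T^{-1}$ have the same law, so $\chi=N/2$. The wire is therefore critical for odd $N$, which is the parity effect of \cite{BMSA}.
\end{example}

\section{Closed paths and proof of Theorem~\ref{th:exact}}\label{sec:exact}

Consider the manifold of all $(A_x,B_x,E_x,V_x)_{x\le L}$ with $B_xV_{x-1}\subset E_x$ and $A_xV_x\subset E_x$. Its coordinates are the subspaces and the upper triangular blocks of the matrices. We compute the Jacobian of its projection onto $(A_x,B_x)_{x\le L}$.

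Move the subspaces with velocities $\delta E_x\in\mathrm{Hom}(E_x,E_x^\perp)$ and $\delta V_x\in\mathrm{Hom}(V_x,V_x^\perp)$. The lower left blocks then change by
\begin{equation}\label{var}
\delta B_x^{21}=\delta E_x\,B_x^{11}-B_x^{22}\,\delta V_{x-1},\qquad \delta A_x^{21}=\delta E_x\,A_x^{11}-A_x^{22}\,\delta V_x .
\end{equation}
The other blocks are coordinates, so the Jacobian is the squared modulus of the determinant of this complex linear map. We normalise $\dd V$ by the Hilbert--Schmidt metric on the tangent spaces.

If $V_0$ is fixed and $V_L$ is free, the map \eqref{var} is block triangular and the projection is one-to-one almost everywhere. So, given $V_{x-1}$, one step of the chain has the law
\begin{equation}\label{step}
|\det B_x^{11}|^{2n}\,|\det A_x^{22}|^{2k}\,\phi_x(A_x,B_x)\ \dd E_x\,\dd V_x\,\dd A_x\,\dd B_x .
\end{equation}
Here $\phi_x$ is the Gaussian density of $(A_x,B_x)$, and $\dd A_x,\dd B_x$ are Lebesgue measures on the block triangular matrices.

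If instead $V_0=V_L$, the map \eqref{var} is block cyclic. Its determinant acquires the extra factor $\det(I-\mathcal M)$, where $\mathcal M(Z)=YZ(T_L^{11}\cdots T_1^{11})^{-1}$ has the eigenvalues $u_iv_j$. The preimages of $(A_x,B_x)_{x\le L}$ are now the $k$-dimensional invariant subspaces of $T$. By the area formula, for every measurable $f\ge0$,
\[
\E\sum_{V_0:\,TV_0=V_0}f=\int f\prod_{i,j}|1-u_iv_j|^2\,\dd\mu_k .
\]
Almost surely $T$ has no eigenvalue on the unit circle. Then $\Wind=k$ exactly when there is a $k$-dimensional invariant subspace with all $|u_i|,|v_j|<1$, and this subspace is unique. Taking for $f$ the indicator in \eqref{Jdef} proves Theorem~\ref{th:exact}. \qed

\medskip
We record two consequences of \eqref{step}.

\emph{Conditional Gaussian structure.} Let $\G$ be the $\sigma$-field generated by all $V_x,E_x,A_x^{22},B_x^{11}$. The density $\phi_x$ factorises over the blocks. So, given $\G$, the blocks $B_x^{22}$ and $A_x^{11}$ are independent Gaussian matrices, both for the chain and under $\mu_k$. In particular,
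\begin{equation}\label{Ydec}
Y_x=F_x+D_xg_x,\qquad D_x=\varrho(A_x^{22})^{-1},\qquad F_x=D_x\,P_{E_x^\perp}\bar B_x\big|_{V_{x-1}^\perp},
\end{equation}
where $P$ denotes orthogonal projection. The $g_x$ are independent $n\times n$ Ginibre matrices with variance $1/N$, independent of $\G$.

\emph{Duality.} The subspaces $E_{x+1}^\perp$ form a chain of the same kind, with $(A_x,B_x,\varrho,k)$ replaced by $(B_{x+1}^\dagger,A_x^\dagger,\varrho^{-1},n)$. We mark the objects of this dual chain with a prime. It has the same $\sigma$-field $\G$, it satisfies Assumption~\ref{ass} when the original chain does, and $\Gamma_j'=-\Gamma_{N+1-j}$. Moreover
\[
Y'_x=\varrho^{-1}\big((B^{11}_{x+1})^{\dagger}\big)^{-1}(A_x^{11})^\dagger .
\]
On a closed path $Y'$ has the eigenvalues $\bar v_j$, and $Y$ and $Y'$ are independent given $\G$.

\section{Asymptotics of the distribution and proof of Theorem~\ref{th:main}}\label{sec:asymp}

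Throughout, $N$ is large and $\varepsilon N/2\le k\le(1-\varepsilon/2)N$. The constants $c,C$ depend only on $\Lambda$ and $\varepsilon$. We extend $\bar A_x,\bar B_x$ periodically and use fresh disorder, so that the chain is defined for all $x$. For $x\le y$ put
\[
Y_{y,x}=Y_y\cdots Y_{x+1},\qquad F_{y,x}=F_y\cdots F_{x+1},\qquad m(x,y)=n^{-1}\E\big(\|Y_{y,x}\|_{\HS}^2\,\big|\,\G\big).
\]
We write $Z=\Ot(z)$ if, for every $q$, the $L^q$ norm of $\|Z\|$ is at most $C_q(\log N)^{C_q}z$.

The proof has three parts.
\begin{itemize}
\item In Sections~\ref{sec:step} and~\ref{sec:mix} we show that the chain forgets its starting point in $\Oc(\log N)$ steps.
\item In Sections~\ref{sec:metric}--\ref{sec:conc} we show that, given $\G$, the growth of vectors under the $Y_x$ is governed by two numbers, which concentrate.
\item In Sections~\ref{sec:ring} and~\ref{sec:end} we close the ring.
\end{itemize}

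\subsection{A single step}\label{sec:step}

Call the step $x$ \emph{regular} if $\|G_x\|,\|G_x'\|\le3$ and the singular values of $B_x^{11}$ and $A_x^{22}$ are at least $c$. These are the singular values of the rectangular matrices $B_x|_{V_{x-1}}$ and $A_x^\dagger|_{E_x^\perp}$, and $E_x$ is independent of $A_x$. By Lemma~\ref{lem:rect}, for every $V_{x-1}$ the step is regular with probability at least $1-e^{-cN}$. By the same lemma, $\|(B_x^{11})^{-1}\|$ and $\|(A_x^{22})^{-1}\|$ have bounded moments of each fixed order.

\begin{lemma}\label{lem:one}
There are numbers $\alpha,\beta$, depending on $N,k,a,b,\varrho$, with $0\le\alpha\le\beta-c$ and $\beta\le C$, and with the following property. If $0<\delta<1$ and $c_0\le\delta/C$, then for every $V_{x-1}$ and every unit vector $w\perp V_{x-1}$,
\[
\big||F_xw|^2-\alpha\big|\le\delta\quad\text{and}\quad\big||Y_xw|^2-\beta\big|\le\delta
\]
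with probability at least $1-e^{-c_\delta N}$. Moreover $\beta\beta'\le1+o(1)$.
\end{lemma}

\begin{proof}
Extended by zero, $D_x$ is $\varrho$ times the Moore--Penrose inverse of $P_{E_x^\perp}A_x$. We have $F_xw=D_x\bar B_xw$ and $Y_xw=D_xB_xw$. For matrices of equal rank, $\|M_1^+-M_2^+\|\le3\|M_1^+\|\|M_2^+\|\|M_1-M_2\|$ \cite{We}. So on the regular set $P_{E_x}$ and $D_x$ are Lipschitz functions of $(A_x,B_x)$ in operator norm.

In the scalar model, extend $|F_xw|^2$ and $|Y_xw|^2$ from the regular set to Lipschitz functions. By Gaussian concentration they lie within $\delta/2$ of their medians $\alpha$ and $\beta$, with probability $1-e^{-c_\delta N}$. By invariance under unitary conjugation, the medians do not depend on $(V_{x-1},w)$. Passing to the general model changes both functions by at most $Cc_0$ when the step is regular in both models.

By \eqref{Ydec}, $\E(|Y_xw|^2\mid\G)=|F_xw|^2+\|D_x\|_{\HS}^2/N$. The last term is at least $c$ on regular steps, so $\beta\ge\alpha+c$.

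In the scalar model, invariance and Lemma~\ref{lem:frame} give $\Gamma_{k+1}=L\,\E\log|Y_xw|^2=L(\log\beta+o(1))$. By duality, $-\Gamma_k=L(\log\beta'+o(1))$. The last claim follows from $\Gamma_{k+1}\le\Gamma_k$.
\end{proof}

\subsection{Products and loss of memory}\label{sec:mix}

Fix a constant $\delta_0>0$ so small that $\theta=(\alpha+2\delta_0)/(\beta-\delta_0)\le1-c$.

\begin{lemma}\label{lem:prod}
Let $\delta\le\delta_0$, $c_0\le\delta/C$ and $0<y-x\le N$.
\begin{enumerate}
\item[(i)] For every $V_x$, with probability at least $1-e^{-c_\delta N}$,
\[
\|F_{y,x}\|^2\le K_\delta(\alpha+2\delta)^{y-x},\quad\|Y_{y,x}\|^2\le K_\delta(\beta+2\delta)^{y-x},\quad m(x,y)\ge\tfrac12(\beta-\delta)^{y-x}.
\]
\item[(ii)] The laws of $V_y$ for two different values of $V_x$ are at total variation distance at most $CN^{3/2}\theta^{(y-x-1)/2}+e^{-cN}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On regular steps $\|F_z\|\le C$. So for $s=s_\delta>0$ small enough, Lemma~\ref{lem:one} gives
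\[
\E\big(|F_zw|^{2sN}\mathbf 1_{\text{regular}}\big)\le(\alpha+\delta)^{sN}+C^{sN}e^{-c_\delta N}\le(\alpha+2\delta)^{sN}.
\]
Iterate this along the adapted vectors $F_{z,x}w$, and take a union bound over a $\frac12$-net of unit vectors $w$. The probability that all steps are regular and the first bound fails is then at most $25^N(4/K_\delta)^{sN}$. This is below $e^{-N}$ for $K_\delta$ large. The second bound is proved in the same way.

Lemma~\ref{lem:one}, applied along the images of an orthonormal basis, gives $\|Y_{y,x}\|^2_{\HS}\ge n(\beta-\delta)^{y-x}$ outside an exponentially small event. By Markov's inequality, outside an exponentially small $\G$-event this has conditional probability at least $\frac12$. The third bound follows.

(ii) Two $k$-dimensional subspaces can be joined by at most $k$ moves, each of which keeps a hyperplane $V^-$ fixed. So it suffices to treat $V^-\oplus\C w_x$ and $V^-\oplus\C\tilde w_x$, with unit vectors $w_x,\tilde w_x\perp V^-$.

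Run a single chain of dimension $k-1$ from $V^-$, and use the notation \eqref{Ydec} for it. The extra unit vector evolves by normalising $F_zw_{z-1}+D_zg$, where $g$ is a Gaussian vector independent of the past and of $\G$. We use the same $g$ for $w$ and $\tilde w$. For non-zero vectors,
\[
\big|w/|w|-\tilde w/|\tilde w|\big|\le|w-\tilde w|\big/\sqrt{|w||\tilde w|}.
\]
Lemma~\ref{lem:one}, applied to $w_{z-1}$, $\tilde w_{z-1}$ and their difference, therefore gives $|w_z-\tilde w_z|\le\sqrt\theta\,|w_{z-1}-\tilde w_{z-1}|$ outside an exponentially small event.

In the last step we couple optimally instead. Given $\G$ and the past, the two new vectors are images under $D_y$ of Gaussian vectors of variance $1/N$, whose means differ by at most $C|w_{y-1}-\tilde w_{y-1}|$. Their total variation distance is at most $C\sqrt N|w_{y-1}-\tilde w_{y-1}|$.
\end{proof}

By (ii) the chain has a unique $L$-periodic family of invariant densities $\pi_x$, which are positive by \eqref{step}. We call the corresponding chain \emph{stationary}.

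Call an interval \emph{good} if, inside it, the singular values of each $D_z$ lie in $[c,C]$, each $\|F_z\|\le C$, and
\begin{equation}\label{good}
\|F_{y,x}\|^2\le 2K_{\delta_0}\theta^{y-x}\,m(x,y)\qquad\text{whenever }0<y-x\le\log^2N .
\end{equation}
This is a condition on $\G$. By (i), an interval of length $\Oc(N)$ is good with probability at least $1-e^{-cN}$.

\subsection{An adapted metric}\label{sec:metric}

The second moments of $Y_x$ given $\G$ are described by the mutually adjoint maps
\begin{align*}
\Lc_x(M)&=\E(Y_xMY_x^\dagger\mid\G)=F_xMF_x^\dagger+N^{-1}\tr(M)\,D_xD_x^\dagger,\\
\Lc_x^*(M)&=\E(Y_x^\dagger MY_x\mid\G)=F_x^\dagger MF_x+N^{-1}\tr(D_x^\dagger MD_x)\,I .
\end{align*}
Put $\Lc^*_{x,y}=\Lc^*_{x+1}\cdots\Lc^*_y$, $H_{x,y}=\Lc^*_{x,y}(I)$ and $\Sigma_{x,y}=\Lc_y\cdots\Lc_{x+1}(I)$. Both matrices have trace $n\,m(x,y)$.

\begin{lemma}\label{lem:perron}
On a good interval, let $x\le z\le y$ with $y-x\le\log^2N$. Then the eigenvalues of $H_{x,y}$ and $\Sigma_{x,y}$ are $\asymp m(x,y)$, and $m(x,y)\asymp m(x,z)m(z,y)$. Moreover, for every matrix $M$,
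\begin{equation}\label{perron}
\Lc^*_{x,y}(M)=\frac{\tr(M\Sigma_{x,y})}{n\,m(x,y)}\,H_{x,y}+\Oc\big(e^{-c(y-x)}\|M\|\,m(x,y)\big).
\end{equation}
\end{lemma}

\begin{proof}
Each of $\Lc_z,\Lc_z^*$ sends a matrix $M\ge0$ to a matrix that is at least $c\,n^{-1}\tr(M)\,I$, and multiplies the trace by a factor in $[c,C]$. This gives the lower bounds on the eigenvalues. Since $n\,m(x,y)=\tr(H_{z,y}\Sigma_{x,z})$, it also gives $m(x,y)\ge c\,m(x,z)m(z,y)$. Expanding the recursion,
\[
H_{x,y}=F_{y,x}^\dagger F_{y,x}+\sum_{z=x+1}^yN^{-1}\tr(D_z^\dagger H_{z,y}D_z)\,F_{z-1,x}^\dagger F_{z-1,x}.
\]
By \eqref{good}, the term $z$ has norm at most $C\theta^{z-1-x}m(x,z)m(z,y)$. Hence $\|H_{x,y}\|\le Cm(x,y)$. The same argument bounds $\Sigma_{x,y}$, and then $m(x,y)\le Cm(x,z)m(z,y)$.

For \eqref{perron} we may take $M$ Hermitian. Suppose $\omega_-H_{z,y}\le\Lc^*_{z,y}(M)\le\omega_+H_{z,y}$. The two differences are positive semidefinite and add up to $(\omega_+-\omega_-)H_{z,y}$, so one of them carries at least half of that trace. Its image under $\Lc_z^*$ is at least $c(\omega_+-\omega_-)H_{z-1,y}$. Thus $\omega_+-\omega_-$ shrinks by a factor $1-c$ at each step. The limiting coefficient is identified by taking the trace.
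\end{proof}

We now fix $\ell=\lceil C_1\log N\rceil$. The constant $C_1$ is so large that, over $\ell$ steps, the bound in Lemma~\ref{lem:prod}(ii), the factor $2K_{\delta_0}\theta^\ell$ and the relative error in \eqref{perron} are all $\Oc(N^{-20})$. It depends on $\delta_0$, but not on any later reduction of $c_0$. Define
\[
H_x=\frac{H_{x,x+\ell}}{m(x,x+\ell)},\qquad\Sigma_x=\frac{\Sigma_{x-\ell,x}}{m(x-\ell,x)},\qquad\lambda_x=\frac{m(x-1,x+\ell)}{m(x,x+\ell)}.
\]
On good intervals $H_x$, $\Sigma_x$ and $\lambda_x$ are bounded above and below, and \eqref{perron} gives
\begin{align}
\Lc_x^*(H_x)&=\lambda_xH_{x-1}+\Oc(N^{-20}),\label{harm}\\
\Lc^*_{x-\ell,x}(M)&=m(x-\ell,x)\big[n^{-1}\tr(M\Sigma_x)\,H_{x-\ell}+\Oc(N^{-20}\|M\|)\big].\label{forget}
\end{align}
Finally, write $\langle M\rangle_x=\tr(M\Sigma_x)/\tr(H_x\Sigma_x)$ and
\begin{equation}\label{tau}
\tau_x=\frac1{\lambda_x^{2}}\left[\frac2N\langle I\rangle_{x-1}\big\langle F_x^\dagger H_xD_xD_x^\dagger H_xF_x\big\rangle_{x-1}+\frac{\langle I\rangle_{x-1}^2}{N^2}\tr\big((D_x^\dagger H_xD_x)^2\big)\right].
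\end{equation}
If $[x-\ell-1,x+\ell]$ is good, then $c/N\le\tau_x\le C/N$. Otherwise we set $\tau_x=0$. Both $\lambda_x$ and $\tau_x$ depend only on the $\G$-data in this interval.

\subsection{Growth of a frame}\label{sec:frame}

Let $d\le\log^3N$, let $\Psi_x$ be a fixed matrix of $d$ linearly independent vectors in $V_x^\perp$, and put $\Psi_y=Y_{y,x}\Psi_x$. Let $\rho_j(y)$ be the logarithm of the $j$th Cholesky pivot of $\Psi_y^\dagger H_y\Psi_y$, that is, of the ratio of its leading minors of sizes $j$ and $j-1$. Put
\[
\eta_j(y)=\rho_j(y)-\rho_j(y-1)-\log\lambda_y .
\]

\begin{lemma}\label{lem:growth}
Condition on $\G$, and assume that the intervals involved are good.
\begin{enumerate}
\item[(i)] If $\|\Psi_x\|\le C$, $\|M\|\le C$ and $y-x\le\ell$, then
\[
\Psi_y^\dagger M\Psi_y=\Psi_x^\dagger\Lc^*_{x,y}(M)\Psi_x+\Ot(N^{-1/2})\,m(x,y).
\]
\item[(ii)] We have $\eta_j(y)=\Ot(N^{-1/2})$. If $y>x+\ell$, then
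\begin{align*}
\E\big(\eta_j(y)\mid\Psi_{y-1}\big)&=-(j-\tfrac12)\tau_y+\Ot(N^{-3/2}),\\
\E\big(\eta_i(y)\eta_j(y)\mid\Psi_{y-1}\big)&=\delta_{ij}\tau_y+\Ot(N^{-3/2}).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The process $z\mapsto\Psi_z^\dagger\Lc^*_{z,y}(M)\Psi_z$ is a martingale. Its increments are centred linear and quadratic forms in $g_z\Psi_{z-1}$. Given the past, they are $\Ot(N^{-1/2})\|\Psi_{z-1}\|^2m(z,y)$. For $M=I$, induction on $y$ and Lemma~\ref{lem:perron} show that the moments of $\|\Psi_y\|^2/m(x,y)$ are bounded. Summing the at most $\ell$ increments proves the claim.

(ii) Multiply $\Psi_{y-1}$ on the right by an upper triangular matrix to obtain $\hat\Psi$ with $\hat\Psi^\dagger H_{y-1}\hat\Psi=I$. With $W=g_y\hat\Psi$, define $\Xi$ by
\[
\lambda_y(I+\Xi)=(F_y\hat\Psi+D_yW)^\dagger H_y(F_y\hat\Psi+D_yW).
\]
Then $\eta_j(y)$ is the logarithm of the $j$th pivot of $I+\Xi$. By \eqref{harm}, $\Xi$ has conditional mean $\Oc(N^{-20})$, and as in (i) $\Xi=\Ot(N^{-1/2})$. Therefore
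\begin{equation}\label{pivot}
\eta_j(y)=\Xi_{jj}-\tfrac12\Xi_{jj}^2-\sum_{i<j}|\Xi_{ij}|^2+\Ot(N^{-3/2}).
\end{equation}
The event $\|\Xi\|>\frac12$ does not affect this. Its probability is smaller than any power of $N$, and the logarithms of the pivots have moments $\Ot(1)$ because $W$ is a non-degenerate Gaussian matrix.

Now let $y>x+\ell$. Normalise the frame at time $y-1-\ell$, and apply (i) and \eqref{forget} both to a bounded matrix $M$ and to $H_{y-1}$. This gives
\[
\hat\Psi^\dagger M\hat\Psi=\langle M\rangle_{y-1}I+\Ot(N^{-1/2}).
\]
In particular the entries of $W$ are independent with variance $\langle I\rangle_{y-1}/N$, up to a relative error $\Ot(N^{-1/2})$ in the covariance.

The fluctuating part of $\lambda_y\Xi$ is the sum of the linear term $\hat\Psi^\dagger F_y^\dagger H_yD_yW$, its adjoint, and the centred quadratic term $W^\dagger D_y^\dagger H_yD_yW$. By Wick's formula, the linear terms produce the first term of \eqref{tau} and the quadratic term produces the second:
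\[
\E(\Xi_{ij}\Xi_{i'j'}\mid\Psi_{y-1})=\tau_y\,\delta_{ij'}\delta_{ji'}+\Ot(N^{-3/2}).
\]
Inserting this into \eqref{pivot} finishes the proof.
\end{proof}

With expectations taken in the stationary chain of dimension $k$, define
\[
S_k=\sum_{x=1}^L\E\log\lambda_x,\qquad t_k=\sum_{x=1}^L\E\,\tau_x\in[c,C].
\]

\begin{lemma}\label{lem:lyap}
For $j=1,2,3$ we have $\Gamma_{k+j}=S_k-(j-\frac12)t_k+o(N^{-1/3})$.
\end{lemma}

\begin{proof}
Start from a Haar unitary matrix, letting its first $k$ columns span $V_0$ and its next three columns form $\Psi_0$. By Lemma~\ref{lem:frame}, $\Gamma_{k+j}=\lim_qq^{-1}\E\rho_j(qL)$. Here the use of the metric $H_y$ instead of the Euclidean one only changes a boundary term.

For each $y>\ell$, apply Lemma~\ref{lem:growth}(ii), started at time $y-\ell-1$, on the event that $[y-\ell-1,y+\ell]$ is good. The complementary event is exponentially unlikely. It contributes an exponentially small amount, because $\eta_j(y)$ is bounded by logarithms of condition numbers and norms whose second moments are $\Ot(1)$. Summing over $y$ and using the convergence of the chain to stationarity gives the claim, with error $\Ot(LN^{-3/2})$.
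\end{proof}

Lemma~\ref{lem:lyap} gives $\Gamma_{k+1}-\Gamma_{k+2}=t_k+o(N^{-1/3})$, and the same value for $\Gamma_{k+2}-\Gamma_{k+3}$. This proves Theorem~\ref{th:main}(i).

\subsection{Concentration of the two parameters}\label{sec:conc}

\begin{lemma}\label{lem:conc}
Let $c_0$ be small enough. In the stationary chain, the sums of $\log\lambda_x$ and of $\tau_x$ over any interval of length at most $L$ have variance $o(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prod}(ii), terms at distance more than $4\ell$ have covariance $\Oc(N^{-9})$. So it suffices to show that each term has variance $\Oc(N^{-3/2})$. For $\tau_x$ this is clear. For $\log\lambda_x$ it suffices to treat $\log m(x,y)$ with $y-x\le\ell+1$.

We may start the chain from a fixed subspace at time $x-\ell$, since this changes the law by $\Oc(N^{-20})$ in total variation. Then $\log m(x,y)$ is a function of at most $2\ell+1$ pairs $(G_z,G_z')$. It is smooth outside an algebraic set of real codimension at least two. We estimate its gradient.

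Perturb the matrices by $(\delta A_z,\delta B_z)$, of total Hilbert--Schmidt norm one. On regular steps, \eqref{var} gives
\[
\delta V_z=Y_z\,\delta V_{z-1}\,(T_z^{11})^{-1}+\Oc\big(\|\delta A_z\|_{\HS}+\|\delta B_z\|_{\HS}\big)
\]
in Hilbert--Schmidt norm. Up to bounded factors at the two ends, a product of the $(T_z^{11})^{-1}$ is the adjoint of a product of the $Y_z'$.

Apply Lemma~\ref{lem:prod}(i) to the chain and to its dual, and use $\beta\beta'\le1+o(1)$. A perturbation is amplified by at most $C_\delta e^{C\delta\ell}$. We now choose $\delta$ so small that $e^{C\delta\ell}\le N^{1/20}$, and then $c_0\le\delta/C$. Outside an exponentially small event, the variations of $P_{V_z}$, $D_z$ and $F_z$ are then $\Oc(N^{1/10})$ in Hilbert--Schmidt norm.

Regard all maps as $N\times N$ matrices by extending them by zero. Then $n\,m(x,y)=\tr\Lc_y\cdots\Lc_{x+1}(P_{V_x^\perp})$. Differentiating this and using Lemma~\ref{lem:perron},
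\[
|\delta\log m(x,y)|\le CN^{-1/2}\Big(\|\delta P_{V_x}\|_{\HS}+\sum_z\big(\|\delta F_z\|_{\HS}+\|\delta D_z\|_{\HS}\big)\Big)\le C\ell N^{-2/5}.
\]

On the exceptional event we use a crude bound. The gradient is at most a power of $N$ times a product, over $\Oc(\ell)$ steps, of fixed powers of $1+\|A_z\|+\|B_z\|$, $1+\|(A_z^{22})^{-1}\|$ and $1+\|(B_z^{11})^{-1}\|$. This bound has $L^4$ norm $N^{\Oc(1)}$, so the exceptional event contributes an exponentially small amount.

The Gaussian Poincar\'e inequality has constant $C/N$. It yields $\operatorname{Var}\log m(x,y)\le C\ell^2N^{-9/5}$.
\end{proof}

\subsection{Closing the ring}\label{sec:ring}

On a closed path we read all indices modulo $L$. The quantities $H_x,\Sigma_x,\lambda_x,\tau_x$ are then defined all around the ring.

\begin{proposition}\label{prop:ring}
Consider a sequence of closed $\G$-configurations with $N\to\infty$, which are good for the chain and for its dual. Assume that, for some $\chi\in\mathbb R$ and $t>0$,
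\[
\sum_x\log\lambda_x\to t\chi,\qquad\sum_x\log\lambda'_x\to-t\chi,\qquad\sum_x\tau_x\to t,\qquad\sum_x\tau_x'\to t .
\]
Then $\liminf\E(\J\mid\G)\ge\Pb(\W(\chi,t)=0)$.
\end{proposition}

\begin{proof}
Everything is conditional on $\G$, and we put $d=\lfloor\log^3N\rfloor$. Write $Y=RZ$ with the independent factors $Z=Y_{\ell,0}$ and $R=Y_{L,\ell}$. Let $G$ be an independent $n\times n$ Ginibre matrix of variance $1/n$, let $U$ be Haar distributed, and put
\[
\tilde Z=m(0,\ell)^{1/2}\,\Sigma_\ell^{1/2}GH_0^{1/2},\qquad\hat R=m(0,\ell)^{1/2}H_0^{1/2}R\,\Sigma_\ell^{1/2},\qquad\tilde Y=G\hat RU .
\]
The matrix $\tilde Y$ is isotropic, and its eigenvalues have the same law as those of $R\tilde Z$. We define $\tilde Y'$ in the same way for the dual chain.

\medskip
\emph{Step 1: the triangular decomposition of $\tilde Y$.} Let $r_j=r_j(\tilde Y)$ be as in \eqref{rj}. We claim that $(e^{r_j/2})_j$ converges in law in $\ell^1(\mathbb N)$ to $(e^{\zeta_j/2})_j$. Here the $\zeta_j$ are independent Gaussian variables with mean $t(\chi+\frac12-j)$ and variance $t$.

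Take for $\Psi_\ell$ the first $d$ columns of $m(0,\ell)^{1/2}\Sigma_\ell^{1/2}U$. Then $r_j(\hat RU)=\rho_j(L)$. Comparing \eqref{harm} with \eqref{forget} gives
\[
m(0,\ell)\,n^{-1}\tr(H_\ell\Sigma_\ell)=(1+o(1))\prod_{x=1}^{\ell}\lambda_x .
\]
Quadratic forms in Haar vectors concentrate, so $\rho_j(\ell)=\sum_{x\le\ell}\log\lambda_x+o(1)$. Multiplication by $G$ adds to $r_j$ the logarithm of $n^{-1}$ times a Gamma variable of shape $n-j+1$, which is $\Ot(N^{-1/2})$ for $j\le d$. Lemma~\ref{lem:growth}(ii) now gives, for $j\le d$,
\[
r_j=\sum_{x=1}^L\log\lambda_x-(j-\tfrac12)\sum_{x=1}^L\tau_x+M_j+o(1),
\]
where the error is uniform in $j$, in probability, and $M_j$ is a sum of martingale differences of size $\Ot(N^{-1/2})$. The conditional covariances of $M_i$ and $M_j$ add up to $\delta_{ij}t+o(1)$, and $\E M_j^2\le C$. The martingale central limit theorem gives convergence of finitely many coordinates.

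By Chebyshev's inequality, $r_j\le-tj/2$ for all $j_0<j\le d$, with probability at least $1-C/j_0-o(1)$. For $j>d$, Lemma~\ref{lem:frame} gives $r_j\le r_d+C\log N$ with probability $1-o(1)$. This proves the claim.

The same estimates, with Lemma~\ref{lem:frame} applied to $\hat R$, show that with probability $1-o(1)$
\begin{equation}\label{graded}
s_j(R)\le N^Ce^{-cj}\qquad(j\le d).
\end{equation}

\medskip
\emph{Step 2: replacing $Z$ by $\tilde Z$.} Let $O_1,O_2$ be fixed matrices with $d$ orthonormal columns. We claim that the laws of $O_2^\dagger ZO_1$ and $O_2^\dagger\tilde ZO_1$ are at total variation distance $o(1)$, uniformly in $O_1,O_2$.

Put $\Psi_z=Y_{z,0}O_1$ and $Q_z=\Psi_z^\dagger\Psi_z$. We can realise this process as
\[
\Psi_z=F_z\Psi_{z-1}+D_zh_zQ_{z-1}^{1/2},
\]
with independent $n\times d$ Gaussian matrices $h_z$ of variance $1/N$. Let $\bar\Psi_z$ solve the same recursion with $\E Q_{z-1}$ in place of $Q_{z-1}$. It is Gaussian and has the same first and second moments as $\Psi_z$.

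By Lemmas~\ref{lem:perron} and~\ref{lem:growth}(i), $\E Q_z\asymp m(0,z)I$ and $Q_z=\E Q_z+\Ot(N^{-1/2})m(0,z)$. Using \eqref{good}, we get
\begin{align*}
O_2^\dagger F_\ell(\Psi_{\ell-1}-\bar\Psi_{\ell-1})&=\sum_{z<\ell}\big(O_2^\dagger F_{\ell,z}D_zh_z\big)\big(Q_{z-1}^{1/2}-(\E Q_{z-1})^{1/2}\big)\\
&=\Ot(N^{-1})\,m(0,\ell)^{1/2}.
\end{align*}
Given $h_1,\dots,h_{\ell-1}$, the matrices $O_2^\dagger\Psi_\ell$ and $O_2^\dagger\bar\Psi_\ell$ are Gaussian. Their covariances are $\asymp m(0,\ell)/N$ and agree up to a relative error $\Ot(N^{-1/2})$. Their means differ by the quantity just estimated. So their laws are at distance $o(1)$.

Next compare the Gaussian matrices $O_2^\dagger\bar\Psi_\ell$ and $O_2^\dagger\tilde ZO_1$. The first has mean $\Oc(N^{-10})m(0,\ell)^{1/2}$ by \eqref{good}, and the second is centred. Both have vanishing pseudo-covariance, and by \eqref{forget} their covariances agree up to $\Oc(N^{-19})m(0,\ell)$. The claim follows.

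Let $R_d=O_1\operatorname{diag}(s_j(R))O_2^\dagger$ be the best approximation of $R$ of rank $d$. The function $\det(I-zR_dZ)$ depends on $Z$ only through $O_2^\dagger ZO_1$. So, given $R$, we can couple $Z$ and $\tilde Z$ so that $\det(I-zR_dZ)$ and $\det(I-zR_d\tilde Z)$ coincide with probability $1-o(1)$.

To remove the truncation, differentiate the determinant along a segment:
\[
|\det(I+M+M')-\det(I+M)|\le N\|M'\|\prod_j\big(1+s_j(M)+\|M'\|\big).
\]
With probability $1-o(1)$ we have \eqref{graded} and $\|Z\|,\|\tilde Z\|\le N^C$. For $|z|\le2$, the truncation error is then at most $\exp(C\log^2N-c\log^3N)$. We have obtained a coupling in which
\begin{equation}\label{couple}
\sup_{|z|\le2}\big|\det(I-zY)-\det(I-z\tilde Y)\big|\to0\quad\text{in probability}.
\end{equation}
We couple $Y'$ and $\tilde Y'$ in the same way, independently.

\medskip
\emph{Step 3: the lower bound.} Let $\tilde\J$ be \eqref{Jdef} for the eigenvalues $\tilde u_i$ of $\tilde Y$ and the conjugated eigenvalues $\tilde v_j$ of $\tilde Y'$. For $q>1$, let $\varphi_q$ be the indicator of the event
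\[
\max_{i,j}\big(|\tilde u_i|,|\tilde v_j|\big)<1-1/q,\qquad\sum_i|\tilde u_i|<q,\qquad\sum_j|\tilde v_j|<q .
\]
On this event $\tilde\J\le e^{2q^2}$, and the two characteristic polynomials are bounded away from zero on the disc $|z|\le1+1/(2q)$. By \eqref{couple}, the same holds for $Y$ and $Y'$ with probability $1-o(1)$, and the logarithms of the polynomials differ by $o(1)$ on that disc. If $f_i$ and $f_i'$ are the Taylor coefficients of $\sum_j\log(1-zu_j)$ and $\sum_j\log(1-zv_j)$, then $\prod_{i,j}(1-u_iv_j)=\exp(-\sum_iif_if_i')$. Hence $(\J-\tilde\J)\varphi_q\to0$ in probability, and
\[
\liminf\E\J\ge\liminf\E(\tilde\J\varphi_q).
\]

Lemma~\ref{lem:cauchy} writes $\E(\tilde\J\varphi_q)$ as a sum of non-negative terms indexed by partitions $\kappa$. To each term apply Step~1 and the portmanteau theorem, noting that $\varphi_q$ is the indicator of an open set in $\ell^1\times\ell^1$. Fatou's lemma, followed by $q\to\infty$, gives
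\begin{equation}\label{sumk}
\liminf\E\J\ge\sum_\kappa\E\Big(e^{\kappa\cdot\zeta+\kappa'\cdot\zeta'}\,\mathbf 1\{\text{all }\zeta_i<0,\ \text{all }\zeta_j'<0\}\Big).
\end{equation}
Here $\kappa'$ is the conjugate partition. The $\zeta_j'$ are Gaussian with mean $t(-\chi+\frac12-j)$ and variance $t$, and all the variables are independent.

Summing over the cells $(i,j)$ of $\kappa$, we find
\[
\log\E e^{\kappa\cdot\zeta}=\sum_{(i,j)\in\kappa}t(\chi+j-i)=-\log\E e^{\kappa'\cdot\zeta'} .
\]
So the exponential in \eqref{sumk} is a probability density. It shifts the means of $\zeta_i$ and $\zeta_j'$ by $t\kappa_i$ and $t\kappa_j'$. In the notation \eqref{law}, the term $\kappa$ therefore equals
\[
\prod_{i\ge1}\Pb(X_{i-\kappa_i}=0)\ \prod_{j\ge1}\Pb(X_{1-j+\kappa_j'}=1).
\]
The sets $\{i-\kappa_i\}$ and $\{1-j+\kappa_j'\}$ are complementary in $\mathbb Z$ \cite[Ch.~I, (1.7)]{Mac}. As $\kappa$ varies, they run exactly once through all configurations $(X_q)$ with $\W=0$. Hence the right-hand side of \eqref{sumk} is $\Pb(\W(\chi,t)=0)$.
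\end{proof}

\subsection{End of the proof}\label{sec:end}

We first compare $\mu_k$ with a probability measure $\nu$ on closed paths. Let $x_1=\lfloor L/2\rfloor$. Sample the arcs $[\ell,x_1]$ and $[x_1+\ell,L]$ independently from the stationary chain, put $V_0=V_L$, and fill the two gaps with Markov bridges. If $p_{x,y}$ denotes the transition density from time $x$ to time $y$, then
\[
\frac{\dd\mu_k}{\dd\nu}=\frac{p_{0,\ell}(V_0,V_\ell)}{\pi_\ell(V_\ell)}\cdot\frac{p_{x_1,x_1+\ell}(V_{x_1},V_{x_1+\ell})}{\pi_{x_1+\ell}(V_{x_1+\ell})}.
\]
This density is $\G$-measurable. Under $\nu$ the two ends of each gap are independent. By Lemma~\ref{lem:prod}(ii), each factor is therefore $1+\Oc(N^{-20})$ in $L^1(\nu)$. For the same reason, on any arc that avoids one of the two gaps, $\nu$ is within $\Oc(N^{-20})$ of the stationary chain in total variation.

Cut the ring into two halves, each with one gap in its middle. Each half, with a margin of $\log^2N$ on both sides, avoids the other gap. We may thus apply Lemmas~\ref{lem:prod} and~\ref{lem:conc} to each half. With $\nu$-probability $1-o(1)$, the configuration is good for the chain and its dual, $\dd\mu_k/\dd\nu\ge1-o(1)$, and
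\begin{equation}\label{typ}
\begin{aligned}
\sum_x\log\lambda_x&=S_k+o(1),&\sum_x\tau_x&=t_k+o(1),\\
\sum_x\log\lambda'_x&=S'_n+o(1),&\sum_x\tau'_x&=t'_n+o(1).
\end{aligned}
\end{equation}

Now take any sequence of admissible models with $N\to\infty$. By part (i) we have $t\in[c,C]$, and $|\chi-k_0|\le\frac12$ by definition. Passing to a subsequence, we may assume that $t\to t_\infty>0$ and $\chi-k_0\to\chi_\infty$.

Fix $i\in\mathbb Z$ and let $k=k_0+i$. By part (i), $\Gamma_j=t(\chi+\frac12-j)+o(1)$ when $j-k_0$ is bounded. Lemma~\ref{lem:lyap}, for the chain and for its dual, gives
\[
t_k=t+o(1),\qquad S_k=\Gamma_{k+1}+\tfrac t2+o(1)=t(\chi-k)+o(1),
\]
\[
t_n'=t+o(1),\qquad S_n'=-\Gamma_k+\tfrac t2+o(1)=-t(\chi-k)+o(1).
\]
So Proposition~\ref{prop:ring} applies along every sequence of good configurations satisfying \eqref{typ}. Combining it with Theorem~\ref{th:exact},
\[
\liminf\Pb(\Wind=k_0+i)=\liminf\E_\nu\Big(\frac{\dd\mu_k}{\dd\nu}\,\E(\J\mid\G)\Big)\ge\Pb\big(\W(\chi_\infty,t_\infty)=i\big).
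\]
The right-hand sides add up to one over $i\in\mathbb Z$. Hence $\Wind-k_0$ converges to $\W(\chi_\infty,t_\infty)$ in total variation. The law \eqref{law} is continuous in $(\chi,t)$, and the sequence of models was arbitrary. This proves Theorem~\ref{th:main}(ii). \qed

\section{Conclusion}\label{sec:concl}

We have shown that the winding number of a thick chiral ring has a universal distribution in the crossover $L\asymp N$. All microscopic information, including an arbitrary small deterministic part of every hopping matrix, enters only through the spacing and the offset of the Lyapunov exponents around zero. The Gaussian law known from the 2-matrix model and the quantised index of the infinite wire correspond to the two ends of the family $\W(\chi,t)$.

The closeness of the mean hopping to a scalar enters only through Lemma~\ref{lem:one}. That lemma says that the coherent part $F_x$ of the propagation grows more slowly than the whole of $Y_x$, as it should when the mean free path is finite. We expect a version of it to hold for any band structure once the disorder has closed the gap, but we have not proved this. Disorder without a Gaussian component and the classes BDI and CII are also not covered. For these two classes the change of variables of Section~\ref{sec:exact} is still available, whereas Lemma~\ref{lem:cauchy} uses the complex structure.

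\appendix

\section{Gaussian and isotropic matrices}

The facts below are standard, or close to standard, and we include short proofs.

\begin{lemma}\label{lem:rect}
Let $k\le(1-\varepsilon/2)N$ and let $X=\bar X+G$ be an $N\times k$ matrix, where $\|\bar X\|\le\Lambda+1$ and $G$ has independent complex Gaussian entries of variance $1/N$. Then $\Pb(s_k(X)\le u)\le(Cu)^{\varepsilon N/2}$ for $0<u\le1$.
\end{lemma}

\begin{proof}
For a unit vector $w$, the bound on the Gaussian density gives $\Pb(|Xw|\le2u)\le(Cu)^{2N}$. Put $M=Cu^{-\varepsilon/4}$. Then $\Pb(\|X\|>M)\le\exp(-Nu^{-\varepsilon/2})\le u^{\varepsilon N/2}$. A union bound over a net of mesh $u/M$, which has at most $(CM/u)^{2k}$ points, gives the claim.
\end{proof}

For an invertible $n\times n$ matrix $X$ with QR decomposition $X=QR$ and $R_{jj}>0$, put
\begin{equation}\label{rj}
r_j(X)=\log R_{jj}^2 .
\end{equation}

\begin{lemma}\label{lem:frame}
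Let $X$ be invertible and $U$ Haar distributed. Uniformly in $X$, the variable $\max_j|r_j(XU)-\log s_j(X)^2|$ has mean $\Oc(\log n)$, and it is at most $C\log n$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We may assume $X=\operatorname{diag}(s_j)$. Let $\omega$ be the least of the smallest singular values of the upper left $j\times j$ corners of $U$, $1\le j\le n$. Now $R_{jj}$ is the minimum of $|XUw|$ over vectors $w$ supported on the first $j$ coordinates with $w_j=1$. Keeping only the first $j$ coordinates of $XUw$ gives $R_{jj}\ge\omega s_j$. Choosing $w$ so that the first $j-1$ coordinates of $Uw$ vanish gives $R_{jj}\le2s_j/\omega$.

The first $j$ columns of $U$ have the law of $G(G^\dagger G)^{-1/2}$, with $G$ an $n\times j$ standard complex Gaussian matrix. The upper square block of $G$ has smallest singular value below $u$ with probability at most $ju^2$ \cite{Ed}. Hence $\Pb(\omega\le u)\le2n^3u$.
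\end{proof}

A random matrix is \emph{isotropic} if its law is invariant under left and right multiplication by unitary matrices.

\begin{lemma}\label{lem:cauchy}
Let $X,X'$ be independent isotropic matrices with densities, of sizes $n$ and $k$, with eigenvalues $u_i$ and $\bar v_j$. Let $\varphi(r,r')\ge0$ be symmetric in each of its two groups of variables. Then
\[
\E\Big(\prod_{i,j}|1-u_iv_j|^2\,\varphi\big(\log|u|^2,\log|v|^2\big)\Big)=\sum_\kappa\E\Big(e^{\kappa\cdot r(X)+\kappa'\cdot r(X')}\varphi\big(r(X),r(X')\big)\Big),
\]
where $\kappa$ runs over the partitions with at most $n$ parts, each at most $k$.
\end{lemma}

\begin{proof}
Let $\phi$ be the density of $X$, and let $\Delta$ denote the Vandermonde determinant. Write $u_j=e^{r_j/2+i\vartheta_j}$. Integrate $\phi$ over the upper triangular matrices with diagonal $u$. By isotropy the result does not depend on the phases $\vartheta_j$, and we denote its product with $e^{\sum_jr_j}$, suitably normalised, by $\Omega(r)$. The Schur and QR decompositions give the laws
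\[
\frac1{n!}|\Delta(u)|^2\,\Omega(r)\,\dd r\,\frac{\dd\vartheta}{(2\pi)^n}\qquad\text{and}\qquad e^{\sum_j(n-j)r_j}\,\Omega(r)\,\dd r
\]
for the eigenvalues in random order and for $r(X)$, respectively; compare \cite{KK}. The first formula shows that $\Omega$ is symmetric.

Put $a_\kappa(u)=\det(u_i^{\kappa_j+n-j})$. The phase average of $a_\kappa\overline{a_{\tilde\kappa}}$ vanishes unless $\kappa=\tilde\kappa$. In that case it is the sum of $e^{\sum_j(\kappa_j+n-j)r_j}$ over all permutations of the $r_j$. Taking $\kappa=\emptyset$ shows that the two laws above have the same normalisation. The lemma now follows on squaring the dual Cauchy identity \cite[Ch.~I, (4.3$'$)]{Mac},
\[
\Delta(u)\Delta(v)\prod_{i,j}(1-u_iv_j)=\sum_\kappa(-1)^{|\kappa|}a_\kappa(u)\,a_{\kappa'}(v),
\]
and averaging over the phases.
\end{proof}

\end{document}
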